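\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\title[Extremal generating sets]
  {Edge-isoperimetric problem for Cayley graphs: the extremal generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian group. We prove that, for every $n$, the smallest
edge boundary of an $n$-element set in a connected Cayley graph on $G$ is
attained for the basis corresponding to the invariant factors of $G$. This
gives the best possible form, for each group and each size, of an inequality
of Lev which involves the exponent of $G$ only.

We find an explicit lower bound for this smallest boundary which is always
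within a factor of $2$ of the truth, and for many sizes is exact. For sets of
moderate density we obtain an exact recurrence, valid in an essentially
optimal range. We also extend Lev's inequality to all finite groups, provided
that the generating set is invariant under conjugation.
\end{abstract}

\maketitle

\section{Introduction: summary of results and background}

For subsets $A$ and $S$ of a finite abelian group $G$, let
  $$ \prt_S(A):=|\{(a,s)\in A\times S\colon a+s\notin A\}| $$
be the edge boundary of $A$ in the directed Cayley graph defined by $S$. We
study the quantity
  $$ \Phi_G(n):=\min\{\prt_S(A)\colon S\text{ generates }G,\ |A|=n\}. $$
Passing to complements shows that $\Phi_G(n)=\Phi_G(|G|-n)$.

Lev \cite{L1} proved that if $G$ has exponent $m$, $S$ generates $G$, and $A$
is non-empty, then
\begin{equation}\label{e:lev1}
  \prt_S(A)\ge\frac em\,|A|\ln\frac{|G|}{|A|}.
\end{equation}
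In \cite[Theorem~2]{L2} he strengthened this to
\begin{equation}\label{e:lev2}
  \prt_S(A)\ge\frac{|G|}m\,\min_{k\ge1}\,k\,\|x\|^{1-1/k},
       \qquad x=\frac{|A|}{|G|}\in(0,1),
\end{equation}
where $\|x\|=\min\{x,1-x\}$. Here it suffices that the elements of $S$ have
order at most $m$. For the standard basis of $C_m^r$, estimate \eqref{e:lev2}
is due to Bollob\'as and Leader \cite{BL}. The paper \cite{L2} asks how sharp
\eqref{e:lev2} is, and whether it can be improved.

Both estimates disregard most of the structure of $G$. From now on, write
  $$ G=C_{m_1}\oplus\dots\oplus C_{m_r},\quad 1<m_1\mid m_2\mid\dots\mid m_r,
     \qquad M_i:=m_1\cdots m_i,\quad M_0:=1, $$
and let $E=\{e_1,\dots,e_r\}$ be the corresponding basis. Our main result
identifies the optimal lower bound for every group and every size.

\begin{theorem}\label{t:basis}
For any generating subset $S\seq G$ and any $A\seq G$, there is a set
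$B\seq G$ with $|B|=|A|$ and $\prt_E(B)\le\prt_S(A)$. Thus,
  $$ \Phi_G(n)=\min\{\prt_E(B)\colon B\seq G,\ |B|=n\},\qquad 0\le n\le|G|. $$
\end{theorem}

The analogous extremal property of $E$ for the diameter was established by
Klopsch and Lev \cite{KL}.

By a \emph{torus} we mean a direct sum of finite cyclic groups, taken with its
standard generators; the orders of the summands are its \emph{sides}.
Theorem~\ref{t:basis} transfers every edge-isoperimetric result for the torus
$(G,E)$ to all connected Cayley graphs on $G$. This applies, for instance, to
the exact solutions of Ahlswede and Bezrukov \cite{AB} in dimension two and of
Carlson \cite{C} for $C_5^r$, and to the inequality of Diskin and Samotij
\cite{DS} for product graphs. The next two theorems are new already for tori.

For real $x>0$, let
\begin{equation}\label{e:L}
  L_r(x):=\min\Big\{M_{r-k}\,t_1\cdots t_{k-1}
           +x\Big(\frac1{t_1}+\dots+\frac1{t_{k-1}}\Big)\Big\},
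\end{equation}
the minimum being over all $1\le k\le r$ and all positive integers
$t_1,\dots,t_{k-1}$. The term with $k=1$ is $M_{r-1}$.

\begin{theorem}\label{t:explicit}
For every integer $1\le n\le|G|/2$ we have
  $$ L_r(n)\le\Phi_G(n)<2L_r(n). $$
If the minimum defining $L_r(n)$ is attained at a term for which
$M_{r-k}t_1\cdots t_{k-1}$ divides $n$, then $\Phi_G(n)=L_r(n)$.
\end{theorem}

By the inequality of arithmetic and geometric means,
\begin{equation}\label{e:amgm}
  L_r(x)\ge\min_{1\le k\le r}\,kx\,(M_{r-k}/x)^{1/k}.
\end{equation}
Since $M_{r-k}\ge M_j/m_j^k$ for every $j$, and $ku^{1/k}\ge e\ln u$ for
$u>0$, we obtain the following.

\begin{corollary}\label{c:log}
If $S$ generates $G$ and $1\le|A|\le|G|/2$, then for every $j\in[1,r]$ we have
  $$ \prt_S(A)\ge\frac{|A|}{m_j}\,\min_{k\ge1}\,k\Big(\frac{M_j}{|A|}\Big)^{1/k}
              \ge\frac e{m_j}\,|A|\ln\frac{M_j}{|A|}. $$
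\end{corollary}

Taking $j=r$ gives \eqref{e:lev1} and \eqref{e:lev2} with $m$ equal to the
exponent. Other values of $j$ can be better by an arbitrarily large factor.
Thus, for $G=C_2^{r-1}\oplus C_m$ with $m$ even we get the bound
$\frac e2|A|\ln(2^{r-1}/|A|)$, whereas for fixed $r$ and $|A|$ the earlier
bounds tend to $0$ as $m$ grows.

Theorem~\ref{t:explicit} is an improvement for homocyclic groups, too. Indeed,
\eqref{e:amgm} is strict unless the minimizing term has $k=1$, or has
$x=M_{r-k}t^k$ with all $t_i$ equal to $t$.

\begin{example}
Let $G=C_7^r$ with $r\ge3$, and $n=6\cdot7^{r-2}$. The minimum in \eqref{e:L}
is attained for $k=t_1=2$, whence $\Phi_G(n)=5\cdot7^{r-2}$. In place of the
coefficient $5$, estimate \eqref{e:lev2} gives $4.89\ldots$, and the
inequality of \cite{DS} gives $4.95\ldots$\,. (In general, neither of $L_r$
and the bound of \cite{DS} dominates the other.)
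\end{example}

For the basis $E$, our proof of the lower bound uses only
$m_1\le\dots\le m_r$. In view of \eqref{e:amgm}, it confirms the inequality
for tori with unequal sides that Oltchik and Schwartz \cite{OS} proved for
boxes and conjectured for all sets.

In the middle range of densities, the exact value of $\Phi_G$ is given by a
recurrence.

\begin{theorem}\label{t:middle}
Suppose that $r\ge2$, and let $H:=C_{m_1}\oplus\dots\oplus C_{m_{r-1}}$. If
$n=t|H|+\rho$ with integers $0\le\rho<|H|$ and $t$ such that
\begin{equation}\label{e:range}
  \min\{t,\,m_r-1-t\}\ge\tfrac14\,m_{r-1}+160,
\end{equation}
then $\Phi_G(n)=|H|+\Phi_H(\rho)$.
\end{theorem}

The range \eqref{e:range} is best possible up to the constant $160$. To see
this, let $a:=m_{r-1}$ and $1\le t\le a/4-1$. Take a nearly square set of $ta$
points in the last two coordinates, with the other coordinates unrestricted.
It shows that $\Phi_G(t|H|)\le\lceil2\sqrt{ta}\,\rceil|H|/a<|H|$.

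Theorem~\ref{t:middle} can be iterated. If all base-$m$ digits of $n<m^r$ lie
between $m/4+160$ and $3m/4-161$, then
  $$ \Phi_{C_m^r}(n)=1+m+\dots+m^{r-1}=m^r\omega_m(n/m^r), $$
where $\omega_m$ is the generalized Takagi function of \cite{L1}. The formula
$\Phi_{C_m^r}(n)=m^r\omega_m(n/m^r)$ holds for all $n$ if $m\le4$, and fails
in general for $m\ge5$; see \cite{L1}. We see that for large $m$ it still
holds for at least $(m/2-O(1))^r$ values of $n$. The closest earlier result
known to us is the determination of the bisection width of grids by
Azizo\u{g}lu and E\u{g}ecio\u{g}lu \cite{AE}, which concerns sets of half the
total size.

We do not obtain a formula for $\Phi_G(n)$ valid for all $G$ and $n$. By
Theorem~\ref{t:basis}, this would amount to a complete solution of the
edge-isoperimetric problem for the tori $(G,E)$, which to our knowledge
remains open.

Theorem~\ref{t:basis} also settles a question from \cite{L3}. Theorem~2 of
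that paper states that if $S$ is independent, $d$ is the least order of its
elements, $A$ is non-empty, and $\prt_S(A)\le(1-\gamma)|S||A|$ with
$\gamma\in(0,1]$, then $|A|\ge4^{(1-1/d)\gamma|S|}$. Applying it to $B$ and
$E$ gives

\begin{corollary}\label{c:stab}
If $S$ generates $G$, $A$ is non-empty, and $\prt_S(A)\le(1-\gamma)r|A|$ with
$\gamma\in(0,1]$, then $|A|\ge4^{(1-1/m_1)\gamma r}$.
\end{corollary}

Lev asked whether this is true with the least order $d$ of an element of $S$
in place of $m_1$. In that form the answer is negative.

\begin{example}
Let $G=C_2^{r-1}\oplus C_6$, $S=\{e_r,e_1+e_r,\dots,e_{r-1}+e_r\}$, and
$A=C_2^{r-1}\times\{0,1,2\}$. Then $d=6$ and $\prt_S(A)=r|A|/3$, so one can
take $\gamma=2/3$. However, $|A|=3\cdot2^{r-1}<4^{5r/9}$ for $r\ge6$.
\end{example}

As observed in \cite{L2}, estimate \eqref{e:lev2} can fail for non-abelian
groups. So can \eqref{e:lev1}, since the Cayley graph of a dihedral group with
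respect to two generating involutions is a cycle. Our last result shows that
commutativity is needed only through the invariance of $S$ under conjugation.
In it, $\prt_S$ is defined using right multiplication, and $\prt$ denotes the
boundary in a torus.

\begin{theorem}\label{t:normal}
Let $\Gamma$ be an arbitrary finite group, and let $S\seq\Gamma$ be a
generating subset invariant under conjugation. For every $A\seq\Gamma$ and
$\eps>0$ there are a torus $T$, each side of which is the order of an element
of $S$, and a set $B\seq T$ such that
  $$ \left|\frac{|B|}{|T|}-\frac{|A|}{|\Gamma|}\right|<\eps
     \qquad\text{and}\qquad
     \frac{\prt(B)}{|T|}\le\frac{\prt_S(A)}{|\Gamma|}. $$
Consequently, if all elements of $S$ have order at most $m$, then
\eqref{e:lev1} and \eqref{e:lev2} hold with $\Gamma$ in place of $G$.
\end{theorem}

A comparison of a similar kind, between conjugacy-invariant and abelian random
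walks, was obtained for the varentropy by Hermon, Huang, Pedrotti, and Salez
\cite{HHPS}.

In Section~\ref{s:gen} we show how to replace a Cayley graph with a torus and
prove Theorems~\ref{t:basis} and~\ref{t:normal}. Theorem~\ref{t:explicit} is
proved in Section~\ref{s:concave}, and Theorem~\ref{t:middle} in
Section~\ref{s:middle}.

\section{Changing the generators: proofs of Theorems~\ref{t:basis}
  and~\ref{t:normal}}\label{s:gen}

We write $\prt_s$ for $\prt_{\{s\}}$, and $z_+$ for $\max\{z,0\}$. In an
abelian group we have $\prt_s(A)=\frac12|A\triangle(A+s)|$. Hence $\prt_s(A)$
is unchanged when $A$ is replaced with its complement, or $s$ with $-s$, and
\begin{equation}\label{e:submod}
  \prt_s(X\cap Y)+\prt_s(X\cup Y)\le\prt_s(X)+\prt_s(Y).
\end{equation}

We identify the elements of a torus $T=C_{l_1}\oplus\dots\oplus C_{l_k}$ with
the integer vectors satisfying $0\le x_i<l_i$; sides equal to $1$ are allowed.
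We write $\prt_i$ for the contribution of the $i$th generator to $\prt$, and
$\phi_T(n)$ for the least boundary of an $n$-element subset of $T$.

A \emph{line} is a coset of a coordinate subgroup. It is \emph{mixed} for $A$
if it meets both $A$ and its complement. A mixed line contributes at least $1$
to $\prt(A)$, and exactly $1$ if it meets $A$ in an arc. A \emph{downset} is a
set closed under decreasing the coordinates.

Our first lemma is the familiar compression (see \cite{BL,L3}), performed
along a generator which need not span a direct summand.

\begin{lemma}\label{l:compress}
Let $s$ be an element of order $l$ of a finite abelian group $K$. For
$A\seq K$, put
  $$ A':=\{(Q,j)\in(K/\langle s\rangle)\oplus C_l\colon 0\le j<|A\cap Q|\}. $$
Then $|A'|=|A|$, $\prt_{(0,1)}(A')\le\prt_s(A)$, and
$\prt_{(\bar u,0)}(A')\le\prt_u(A)$ for each $u\in K$, where $\bar u$ is the
image of $u$ in the quotient.
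\end{lemma}

\begin{proof}
The quantity $\prt_{(0,1)}(A')$ counts the cosets $Q$ with $0<|A\cap Q|<l$,
and each of them contributes to $\prt_s(A)$. Furthermore,
  $$ \prt_{(\bar u,0)}(A')=\sum_Q\big(|A\cap Q|-|A\cap(Q+u)|\big)_+
        \le\prt_u(A). \qedhere $$
\end{proof}

For the $i$th generator of a torus, this operation replaces the intersection
of $A$ with each line in direction $i$ by an initial segment of that line. It
preserves inclusions, and applying it in all directions in turn yields a
downset.

The torus obtained by repeated use of Lemma~\ref{l:compress} is, in general,
not isomorphic to the original group. The next lemma allows us to change its
sides.

\begin{lemma}\label{l:two}
Let $a,b,c,d$ be positive integers with $ab=cd$ and $2c\le\min\{a,b\}$. Then
for any torus $T$ we have
$\phi_{T\oplus C_c\oplus C_d}\le\phi_{T\oplus C_a\oplus C_b}$.
\end{lemma}

\begin{proof}
For $0\le n\le ab$, write $\nu:=\min\{n,ab-n\}$ and
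$\psi(n):=\min\{a,b,\lceil2\sqrt\nu\,\rceil\}$.

Every $n$-element set $X\seq C_a\oplus C_b$ has $\prt(X)\ge\psi(n)$. Indeed,
if $X$ contains no line, then $\prt(X)$ is at least the sum of the sizes of
its two projections, hence at least $2\sqrt\nu$. The same applies if the
complement of $X$ contains no line. Otherwise $X$ and its complement contain a
line each. These two lines are parallel, and all lines in the other direction
are mixed.

Next, we construct a \emph{chain} $J_0\subset J_1\subset\dots\subset J_{cd}$
of downsets in $C_c\oplus C_d$ with $|J_n|=n$ and $\prt(J_n)\le\psi(n)$. Note
that $d\ge4c$.
\begin{itemize}
\item For $n\le c^2$, fill the square $[0,c)^2$, passing through the
  rectangles $u\times u$, $u\times(u+1)$, $(u+1)\times(u+1)$. Then
  $\prt(J_n)\le\lceil2\sqrt n\,\rceil\le2c$.
\item For $c^2\le n\le cd-c^2$, continue by filling the lines of length $c$
  one after another. Then $\prt(J_n)\le c+1\le2c\le\psi(n)$.
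\item For $n\ge cd-c^2$, let $J_n$ be the complement of the reflection of
  $J_{cd-n}$ in both coordinates.
\end{itemize}

Given $A\seq T\oplus C_a\oplus C_b$, replace its section $A_x$ over each
$x\in T$ with $J_{|A_x|}$. This does not increase the boundary within any
section. Nor does it increase the contribution of a generator $u$ of $T$,
because
  $$ |J_{|A_x|}\setminus J_{|A_{x+u}|}|=(|A_x|-|A_{x+u}|)_+
       \le|A_x\setminus A_{x+u}|. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basis}]
Write $S=\{s_1,\dots,s_k\}$, and let $l_i$ be the order of $s_i$ modulo
$\langle s_1,\dots,s_{i-1}\rangle$. Apply Lemma~\ref{l:compress} to $s_1$,
then to the image of $s_2$, and so on. After $i$ steps we have a set of size
$|A|$ in
  $$ (G/\langle s_1,\dots,s_i\rangle)\oplus C_{l_1}\oplus\dots\oplus C_{l_i}. $$
Its boundary with respect to the $i$ new generators and the images of
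$s_{i+1},\dots,s_k$, counted with multiplicity, is at most $\prt_S(A)$.
Therefore
\begin{equation}\label{e:adm1}
  \phi_{C_{l_1}\oplus\dots\oplus C_{l_k}}(|A|)\le\prt_S(A).
\end{equation}

Let $(n_1,\dots,n_k)$ be the sequence $(m_1,\dots,m_r)$ preceded by $k-r$
ones. The lattice of relations among $s_1,\dots,s_k$ has a basis whose matrix
is triangular with diagonal $l_1,\dots,l_k$. By the theory of the Smith normal
form, $n_1\cdots n_j$ is the greatest common divisor of the $j\times j$ minors
of this matrix. Considering the principal minors, we get
\begin{equation}\label{e:adm2}
  \begin{gathered}
  n_1\cdots n_j\text{ divides the product of any $j$ of the }l_i
     \quad(1\le j\le k),\\
  n_1\cdots n_k=l_1\cdots l_k.
  \end{gathered}
\end{equation}

Among all $k$-tuples of positive integers satisfying \eqref{e:adm1} and
\eqref{e:adm2}, choose one with the largest sum, and denote it again by
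$l_1\le\dots\le l_k$. It suffices to show that $l_i=n_i$ for all $i$. Notice
that replacing two entries $a,b$ with $c,d$ as in Lemma~\ref{l:two} preserves
\eqref{e:adm1} and increases the sum.

Suppose that $l_i\nmid l_j$ for some $i<j$. Replace these two entries with
their greatest common divisor, which is at most $l_i/2$, and their least
common multiple. For each prime this only permutes the valuations, so
\eqref{e:adm2} is preserved, contrary to maximality. Hence
$l_1\mid\dots\mid l_k$.

Suppose now that, for some prime $p$, the non-decreasing sequences
$\lambda_i:=v_p(l_i)$ and $\mu_i:=v_p(n_i)$ are distinct. By \eqref{e:adm2},
the sums $D_h:=\sum_{i\le h}(\lambda_i-\mu_i)$ are non-negative, and $D_k=0$.
Let $i$ be the least index with $D_i>0$, and $j$ the least index exceeding $i$
with $D_j=0$. Then
  $$ \lambda_i-1\ge\mu_i\ge\mu_{i-1}=\lambda_{i-1}
     \qquad\text{and}\qquad
     \lambda_j+1\le\mu_j\le\mu_{j+1}\le\lambda_{j+1}, $$
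where terms with indices outside $[1,k]$ are omitted. Replacing $l_i,l_j$ with
$l_i/p,\,pl_j$ thus keeps the valuations non-decreasing, and the sums $D_h$
non-negative. So \eqref{e:adm2} is preserved. Lemma~\ref{l:two} applies since
$2l_i/p\le l_i\le l_j$, and we again contradict maximality.
\end{proof}

In a non-abelian group we cannot factor out $\langle s\rangle$. Instead, we
keep the group and average over the cosets of $\langle s\rangle$.

\begin{proof}[Proof of Theorem~\ref{t:normal}]
For a torus $T$ and a set $X\seq\Gamma\times T$, let $\prt^*(X)$ be the
boundary of $X$ with respect to $S$ together with the generators of $T$. Given
$s\in S$ of order $l$, put
\begin{align*}
  f(g,x)&:=|\{0\le i<l\colon(gs^i,x)\in X\}|,\\
  X'&:=\{(g,x,j)\in\Gamma\times T\times C_l\colon0\le j<f(g,x)\}.
\end{align*}
We claim that $\prt^*(X')\le l\,\prt^*(X)$.

The generator of $C_l$ contributes the number of pairs with $0<f(g,x)<l$,
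which is at most $l\,\prt_s(X)$. The element $s$ contributes nothing, as
$f(gs,x)=f(g,x)$. A generator $u$ of $T$ contributes
$\sum(f(g,x)-f(g,x+u))_+\le l\,\prt_u(X)$. Finally, for
$u\in S\setminus\{s\}$, the identity $gus^i=gs^i\cdot s^{-i}us^i$ gives
  $$ \prt_u(X')=\sum_{g,x}\big(f(g,x)-f(gu,x)\big)_+
       \le\sum_{i=0}^{l-1}\prt_{s^{-i}us^i}(X). $$
Conjugation by $s^i$ permutes $S\setminus\{s\}$, so summing over $u$ proves
the claim.

Start with $X=A$ and the trivial torus, and repeat this operation, letting $s$
run through $S$ cyclically. At every stage we have
$\prt^*(X)\le|T|\,\prt_S(A)$. Hence some section $B\seq T$ of $X$ satisfies
$\prt(B)/|T|\le\prt_S(A)/|\Gamma|$.

Let $\alpha(g)$ be the density in $T$ of the section of $X$ over $g$. One
operation replaces $\alpha(g)$ with the average of $\alpha$ over
$g\langle s\rangle$. A full cycle of operations therefore acts on $\alpha$ by
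a doubly stochastic matrix. This matrix has positive diagonal, and it is
irreducible because $S$ generates $\Gamma$. It follows that $\alpha$ converges
to the constant $|A|/|\Gamma|$, proving the first assertion.

For the second, apply \eqref{e:lev2} to $B\seq T$ and let $\eps\to0$. This
gives \eqref{e:lev2} for $\Gamma$, and hence also the weaker estimate
\eqref{e:lev1}.
\end{proof}

\section{Concave lower bounds: proof of
  Theorem~\ref{t:explicit}}\label{s:concave}

In this section we assume only that $2\le m_1\le\dots\le m_r$. The function
$L_r$ is positive, non-decreasing, and concave. Hence the function defined by
  $$ f_r(x):=L_r(\min\{x,M_r-x\})\quad(0<x<M_r),\qquad f_r(0)=f_r(M_r):=0 $$
is concave on $[0,M_r]$. For $0<x<M_r$ we have
$f_r(x)\le L_r(x)\le M_{r-1}$. We also have
\begin{equation}\label{e:lin}
  f_r(x)\ge\min\{M_r,\,4x,\,4(M_r-x)\}/m_r.
\end{equation}
For $x\le M_r/4$ this follows from \eqref{e:amgm}, $M_{r-k}\ge M_r/m_r^k$, and
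$k4^{1/k}\ge4$. The remaining cases follow by monotonicity and symmetry.

As in \cite{BL,L1,L2}, we argue by slicing. The gain comes from minimizing
over the vertices of a polytope, which keeps the number of non-empty slices an
integer.

\begin{proposition}\label{p:lower}
Every subset $A$ of the torus $C_{m_1}\oplus\dots\oplus C_{m_r}$ satisfies
$\prt(A)\ge f_r(|A|)$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Write $m:=m_r$,
$N:=M_{r-1}$, and $n:=|A|$, and assume that $0<n<mN$. Let
$x_1\ge\dots\ge x_m$ be the sizes of the slices of $A$ obtained by fixing the
last coordinate. Since $\prt_r(A)\ge x_1-x_m$, the induction hypothesis gives
  $$ \prt(A)\ge f_{r-1}(x_1)+\dots+f_{r-1}(x_m)+x_1-x_m. $$

The right-hand side is a concave function on the intersection of the simplex
$N\ge x_1\ge\dots\ge x_m\ge0$ with the hyperplane $x_1+\dots+x_m=n$. It
therefore suffices to show that its value $W$ at any vertex of this
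intersection is at least $f_r(n)$. A vertex lies on an edge of the simplex. So
it has $p$ coordinates equal to $N$, then $q$ coordinates equal to some
$y\in(0,N)$, and then $s$ zero coordinates, where $p,q,s\ge0$.

If $p,s\ge1$, then $W\ge N\ge f_r(n)$. Otherwise $q\ge1$. By the symmetry
$x_i\mapsto N-x_{m+1-i}$, $n\mapsto mN-n$, we can then assume that $p=0$, and
also that $y\le N/2$ if $s=0$. Thus $n=qy$, and we show that $W\ge L_r(n)$.

Suppose first that $y\le N/2$, and choose $k,t_1,\dots,t_{k-1}$ attaining the
minimum in $L_{r-1}(y)$. Then
  $$ qf_{r-1}(y)=qM_{r-1-k}\,t_1\cdots t_{k-1}
        +n\Big(\frac1{t_1}+\dots+\frac1{t_{k-1}}\Big). $$
If $s=0$, then $q=m\ge m_{r-k}$, and this is at least $L_r(n)$. If $s\ge1$,
then $W=qf_{r-1}(y)+n/q$ is the term of \eqref{e:L} corresponding to $k+1$ and
$t_1,\dots,t_{k-1},q$.

Suppose now that $y>N/2$, so that $s\ge1$. Put $h:=N-y$ and $a:=m_{r-1}$. By
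\eqref{e:lin} and \eqref{e:L},
  $$ W\ge y+\frac qa\min\{N,4h\}
     \qquad\text{and}\qquad
     L_r(n)\le\frac{tN}a+\frac nt\quad(t=1,2,\dots). $$
If $4h\ge N$, take $t=q$. If $4h<N$ and $4q\ge a$, then $W\ge y+h=N$. If
$4h<N$ and $4q<a$, take $t=2q$ to get
  $$ W-L_r(n)\ge\frac y2-\frac{2q}a\,(N-2h)\ge\frac y2-\frac{N-2h}2\ge0.
     \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
The lower bound follows from Theorem~\ref{t:basis} and
Proposition~\ref{p:lower}.

For the upper bound, choose $k,t_1,\dots,t_{k-1}$ attaining the minimum in
$L_r(n)$, and put $V:=M_{r-k}t_1\cdots t_{k-1}$. Each $t_i$ is smaller than
$m_{r-k+1}$, since otherwise deleting it and decreasing $k$ by $1$ would give
a smaller term. Moreover, $n\le Vm_r$. This is clear for $k=1$. For $k\ge2$,
comparison with the term in which $t_1$ is increased by $1$ gives
$n\le V(t_1+1)\le Vm_r$.

Hence the box with the sides
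  $$ (u_1,\dots,u_r):=(m_1,\dots,m_{r-k},t_1,\dots,t_{k-1},m_r) $$
fits into $G$ and has at least $n$ points. Let $B$ consist of its first $n$
points in the lexicographic order, the last coordinate being the most
significant. Write $W_i:=u_1\cdots u_{i-1}$, so that $W_r=V$.

The set $B$ is a downset, with $\prt_i(B)\le W_i$ for $i\le r-k$ and for
$i=r$. For $r-k<i<r$ it meets at most $n/u_i+W_i$ lines in direction $i$, and
exactly $n$ such lines if $u_i=1$. Consequently,
  $$ \prt(B)-L_r(n)\le\sum_{i<r,\ u_i\ge2}W_i
       \le\sum_{i<r}(W_{i+1}-W_i)<V\le L_r(n). $$
If $V\mid n$, then $B$ is a box, the summands $W_i$ with $i<r$ do not arise,
and $\prt(B)\le L_r(n)$.
\end{proof}

\section{Sets of moderate density: proof of
  Theorem~\ref{t:middle}}\label{s:middle}

Throughout this section, $m:=m_r$, $a:=m_{r-1}$, and $N:=|H|$. By
Theorem~\ref{t:basis}, we can work with the standard bases of $G$ and $H$. We
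extend $\Phi_H$ to an even function on the integers with period $N$.

The proof has two parts. We first show that an optimal set can be chosen so
that almost all lines in the last direction are mixed. We then compensate for
the remaining lines by merging the slices of the set.

For a downset $A$ we have
\begin{equation}\label{e:down}
  \prt_i(A)=|\{x\in A\colon x_i=0\}|-|\{x\in A\colon x_i=m_i-1\}|.
\end{equation}
Call a downset \emph{stable} if, whenever $i<j$ and $m_i=m_j$, it contains
along with each point satisfying $x_i<x_j$ the point obtained by exchanging
these two coordinates. By \eqref{e:down}, a stable set has
$\prt_i(A)\le\prt_r(A)$ whenever $m_i=m$. The following is a standard
rearrangement argument.

\begin{lemma}\label{l:stable}
For each $n$, there is a stable set $A\seq G$ with $|A|=n$ and
$\prt(A)=\Phi_G(n)$.
\end{lemma}

\begin{proof}
Choose an optimal set $A$ minimizing $\sum_{x\in A}\sum_i ix_i$. By
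Lemma~\ref{l:compress}, it is a downset. Let $\tau$ exchange the coordinates
$i<j$, where $m_i=m_j$, and put
  $$ A':=(A\cap\tau A)\cup\{x\in A\cup\tau A\colon x_i>x_j\}. $$
This is a downset, since a point of $A\cup\tau A$ with $x_i=x_j$ lies in
$A\cap\tau A$. It is obtained from $A$ by applying $\tau$ to some of the
points with $x_i<x_j$. Hence $|A'|=|A|$, and $\prt(A')=\prt(A)$ by
\eqref{e:down}. The choice of $A$ now forces $A'=A$.
\end{proof}

\begin{lemma}\label{l:weighted}
Let $0<\eps\le1/7$ and $w:=(1+\eps)a/4$. If $1\le j\le r$ and
$K:=m_j\cdots m_{r-1}$, then every stable set
$A\seq C_{m_j}\oplus\dots\oplus C_{m_r}$ satisfies
  $$ \prt(A)+\eps\,\prt_r(A)\ge\frac4a\,\min\{wK,\,|A|,\,mK-|A|\}. $$
\end{lemma}

\begin{proof}
The right-hand side is at most $(1+\eps)K$. In particular, the assertion holds
for $j=r$, when $K=1$. We use downward induction on $j$.

Let $j<r$ and $b:=m_j$. The slices of $A$ obtained by fixing the $j$th
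coordinate are stable. Denote their sizes by $x_1\ge\dots\ge x_b$, so that
$d:=\prt_j(A)=x_1-x_b$. Put $\kappa_1:=wK/b$, $\kappa_2:=(m-w)K/b$, and
  $$ g(x):=\frac4a\,\big(x-(x-\kappa_1)_+-(x-\kappa_2)_+\big). $$
The right-hand side of the asserted inequality is $bg(|A|/b)$. By induction,
the left-hand side is at least $d+\sum_ig(x_i)$. So we are done if
  $$ \Delta:=bg(|A|/b)-\sum_ig(x_i)\le d. $$

If $\kappa\notin(x_b,x_1)$, then $(x-\kappa)_+$ is linear on $[x_b,x_1]$.
Otherwise it lies below its chord over this interval by at most $d/4$. Thus
each of $\kappa_1,\kappa_2$ contributes at most $bd/a$ to $\Delta$, and
contributes nothing unless it lies in $(x_b,x_1)$. Since $b\mid a$, it remains
to treat the case where $b=a$ and $x_b<\kappa_1\le\kappa_2<x_1$.

In this case, let $z:=d-(\kappa_2-\kappa_1)$. Each $g(x_i)$ is at least
$\max g-4z/a$, so $\Delta\le4z$. We can therefore assume that $4z>d$; that is,
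  $$ d>\frac43\cdot\frac{m-2w}a\,K. $$
If $m\ge2a$, then $\prt(A)\ge d>\frac43K\ge(1+\eps)K$. Otherwise $m=a=b$, and
stability gives
  $$ \prt(A)\ge\prt_j(A)+\prt_r(A)\ge2d>\tfrac43(1-\eps)K\ge(1+\eps)K.
     \qedhere $$
\end{proof}

\begin{lemma}\label{l:merge}
\emph{(i)} For all integers $x$ and $y$ we have
$\Phi_H(x+y)\le\Phi_H(x)+\Phi_H(y)$.

\emph{(ii)} To every pair of downsets $X\seq Y\seq H$ with $|X|+|Y|\le N$ one
can assign a downset $X*Y$ of size $|X|+|Y|$ so that
  $$ \prt(X*Y)\le\prt(X)+\prt(Y)-\frac2a\,|X|, $$
and $X*Y\seq X'*Y'$ whenever $X\seq X'$ and $Y\seq Y'$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the reflection $x_i\mapsto m_i-1-x_i$. Starting from a pair
of downsets $X\seq Y$, perform for $i=1,\dots,r-1$ in turn the step
  $$ (X,Y)\longmapsto(\sigma_iX\cap Y,\ \sigma_iX\cup Y), $$
and then compress both sets to downsets. Call this sequence of operations a
\emph{round}. Each operation preserves $|X|+|Y|$ and the inclusion $X\seq Y$,
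and is monotone in both sets.

Just before step $i$, both sets are still compressed in the directions
$i,\dots,r-1$. So they meet a line in direction $i$ in initial segments, of
lengths $x\le y$, say. On this line $Y$ gains $\min\{x,m_i-y\}\le a/2$ points.
If the gain is zero, the contribution of the line to $\prt_i(X)+\prt_i(Y)$
does not change. If it is positive, the contribution was $2$ before the step.
After the step it is at most $1$: either the union is the whole line or the
intersection is empty, and the other set is an arc. In the other directions
the total boundary does not increase, by \eqref{e:submod}. Thus, throughout
the process, $\prt(X)+\prt(Y)$ decreases by at least $2/a$ for every point
gained by $Y$.

If $Y$ gains nothing in a round, then $\sigma_{r-1}\cdots\sigma_1X\seq Y$.
Then either $X$ is empty, or $Y$ contains the largest point of $H$ and so
equals $H$. Hence after $N$ rounds we have $X=\varnothing$ or $Y=H$.

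For (ii), let $X*Y$ be the second set after exactly $N$ rounds; the first set
is then empty. For (i), take optimal downsets whose sizes are congruent to $x$
and $y$ modulo $N$, and apply the process to their intersection and union,
using \eqref{e:submod}. One of the resulting sets has size congruent to $x+y$.
\end{proof}

\begin{corollary}\label{c:32}
If $X_1\seq\dots\seq X_{32}$ are downsets in $H$ with $|X_{32}|\le N/32$, then
  $$ \sum_i\prt(X_i)\ge\Phi_H\Big(\sum_i|X_i|\Big)+\frac{160}a\,|X_1|. $$
\end{corollary}

\begin{proof}
By Lemma~\ref{l:merge}(ii), the sets $X_1*X_2,\dots,X_{31}*X_{32}$ again form
a chain. Repeating the pairing five times in all leaves a single set. The
$i$th pairing involves $32/2^i$ pairs of sets of size at least
$2^{i-1}|X_1|$, so it decreases the total boundary by at least $32|X_1|/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:middle}]
Take $t$ consecutive full slices, followed by an optimal $\rho$-element subset
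of the next slice. This shows that $\Phi_G(n)\le N+\Phi_H(\rho)$.

For the converse, let $A$ be as in Lemma~\ref{l:stable}. Let
$A_1\supseteq\dots\supseteq A_m$ be its slices obtained by fixing the last
coordinate, viewed as downsets in $H$. Put
  $$ \Sigma:=\sum_j\prt(A_j),\qquad \beta:=|A_m|,\qquad \eta:=N-|A_1|. $$
Then $\prt_r(A)=N-\beta-\eta$ and $\prt(A)=\prt_r(A)+\Sigma$, so we have to
prove that
\begin{equation}\label{e:goal}
  \Sigma\ge\Phi_H(\rho)+\beta+\eta.
\end{equation}

We begin with an upper bound for $\Sigma$. Apply Lemma~\ref{l:weighted} with
$j=1$ and $\eps:=\min\{1/7,320/a\}$. Since $w\le a/4+80$, condition
\eqref{e:range} shows that both $n$ and $mN-n$ are at least $wN$. Hence
$\prt(A)+\eps\prt_r(A)\ge(1+\eps)N$; that is,
  $$ \eps(\beta+\eta)\le\prt(A)-N\le\Phi_H(\rho). $$
It follows that $\Sigma=\prt(A)-N+\beta+\eta\le(1+1/\eps)\Phi_H(\rho)$. A
lexicographic initial segment shows that
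$\Phi_H(\rho)\le M_0+\dots+M_{r-2}<2N/a$. As $1+1/\eps\le8+a/320$, we get
\begin{equation}\label{e:Sigma}
  8a\Sigma/N\le128+a/20.
\end{equation}

Call a slice \emph{small} if it has at most $N/32$ points, and \emph{large} if
its complement in $H$ has at most $N/32$ points. By Proposition~\ref{p:lower}
and \eqref{e:lin}, applied to $H$, a slice which is not small satisfies
$N-|A_j|\le8a\,\prt(A_j)$. Thus, if $s$ is the number of small slices, then
  $$ (m-1-t)N<\sum_j(N-|A_j|)\le sN+8a\Sigma. $$
By \eqref{e:range} and \eqref{e:Sigma}, this yields $s\ge a/5+32$. In the same
way, starting from $tN\le\sum_j|A_j|$, we find at least $a/5+32$ large slices.

Consequently, we can form at least $a/160$ disjoint groups of $32$ small
slices, and at least as many groups of $32$ large slices. Apply
Corollary~\ref{c:32} to each group of small slices; every such slice has at
least $\beta$ points. For each group of large slices, apply it to their
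complements, reflected in all coordinates; these are nested downsets with at
least $\eta$ points each. The extra terms supplied by the corollary add up to
at least $\beta+\eta$.

For each of the remaining slices we have $\prt(A_j)\ge\Phi_H(|A_j|)$. Since
$\Phi_H$ is even and periodic, adding up all these estimates and using
Lemma~\ref{l:merge}(i) gives $\Sigma\ge\Phi_H(n)+\beta+\eta$. This is
\eqref{e:goal}.
\end{proof}

\end{document}
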